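# Inner solutions of free Nevanlinna–Pick problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu characterized the functions on an arbitrary subset of the ball $\mathbb B_n$ that extend to free holomorphic functions with positive real part. We prove that for scalar data either the extension is unique, or a generic extension has an inner Cayley transform. The second conclusion also holds for strictly positive operator-valued data. This is a free version of Nevanlinna's theorem on inner solutions. We deduce that polynomials are dense in every non-extreme de Branges–Rovnyak space on the ball, answering a question of Jury. We also show that the theorem fails for matrix nodes. The reason is a counterexample to the free Szegő factorization theorem, which answers a question of Popescu and of Jury and Martin.

## 1. Introduction

Fix $2\le n<\infty$. All Hilbert spaces are separable. Let $\mathcal F(\mathcal E)$ be the Fock space of series $f=\sum_w f_wZ^w$ in noncommuting variables $Z_1,\dots,Z_n$, with $f_w\in\mathcal E$ and $\|f\|^2=\sum\|f_w\|^2<\infty$. Put $\mathcal F=\mathcal F(\mathbb C)$, $L_if=Z_if$ and $R_if=fZ_i$.

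A *multiplier* $B:\mathcal E\to\mathcal E'$ is a bounded operator $\mathcal F(\mathcal E)\to\mathcal F(\mathcal E')$ commuting with the $R_i$. It is left multiplication by a series $\sum B_wZ^w$. Multipliers are exactly the bounded free holomorphic functions on the row ball, with the same norm [P4]. A multiplier is *inner* if it is an isometry. An operator $T$ is *Toeplitz* if $R_i^*TR_j=\delta_{ij}T$.

Let $\emptyset\ne\Lambda\subset\mathbb B_n$, $\mathcal E\neq0$ and $F:\Lambda\to B(\mathcal E)$. An *extension* of $F$ is a free holomorphic function $g$ with coefficients in $B(\mathcal E)$ such that $\operatorname{Re}g\ge0$ and $g|_\Lambda=F$. The main theorem of [P5] (Theorem 3.1) says that an extension exists if and only if the kernel
$$K_F(\lambda,\mu)=\frac{F(\lambda)+F(\mu)^*}{1-\langle\lambda,\mu\rangle}$$
is positive semidefinite. Every extension has a Herglotz representation [P5, proof of Theorem 2.2]
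$$g(X)=i\operatorname{Im}g(0)\otimes I+(W^*\otimes I)(I+M)(I-M)^{-1}(W\otimes I),\qquad M=\sum_jV_j^*\otimes X_j, \tag{1}$$
where the $V_j$ are isometries with orthogonal ranges. The representation is *minimal* if the spaces $V^wW\mathcal E$ have dense span.

Call $g$ *lossless* if its Cayley transform $(g-I)(g+I)^{-1}$ is inner. In one variable, for scalar $g$, this means that the Herglotz measure is singular. Nevanlinna proved that a scalar problem on the disc with more than one solution has a lossless solution; see [N] and [G, Ch. IV].

### Previous results

* **Existence.** The bounded problem goes back to [AP, DP]. Existence criteria for operator or matrix nodes are due to Muhly–Solel [MS], Agler–McCarthy [AM] and, for arbitrary node sets in general domains, Ball–Marx–Vinnikov [BMV]. See also Barik–Panja [BP].
* **Parametrization and uniqueness.** Descriptions of all solutions appear in [P3, BB]. For $\Lambda=\mathbb B_n$, a scalar contractive Drury–Arveson multiplier has a unique contractive free lift exactly when it is an extreme point, by Jury–Martin [JM1, JM2] and Hartz [H].
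* **Inner solutions.** Aleman, Hartz, McCarthy and Richter [AHMR] showed that norm-attaining multipliers of norm one have inner lifts. This covers extremal problems with finitely many nodes. All these multipliers are extreme points.
* **Factorization.** Popescu factored Toeplitz operators that are bounded below [P2, P3], and Jury–Martin factored the positive rational ones [JM4].

The classical proofs of Nevanlinna's theorem use Szegő's theorem: a positive Toeplitz operator that dominates a nonzero $A^*A$, with $A$ a multiplier, is itself of that form. Whether this holds on $\mathcal F$ is Question 1 of [JM4], where it is attributed to [P3].

### New results

Consider the following conditions, each required for some $\varepsilon>0$:
$$K_F(\lambda,\mu)-\varepsilon\,(F(\lambda)-I)(F(\mu)-I)^*\succeq0, \tag{I}$$
$$K_F(\lambda,\mu)-\varepsilon\,\frac{(F(\lambda)-I)(F(\mu)-I)^*}{1-\langle\lambda,\mu\rangle}\succeq0. \tag{S}$$
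Topologize the extensions by weak operator convergence of each coefficient of their Cayley transforms. For scalar data this is coefficientwise convergence of the extensions themselves.

**Theorem A.** *Suppose $K_F\succeq0$.*

1. *There are Hilbert spaces $\mathcal V,\mathcal G$ and a contractive multiplier $\Sigma:\mathcal E\oplus\mathcal G\to\mathcal E\oplus\mathcal V$, with $\Sigma_{22}(0)=0$, such that*
$$G\mapsto B_G=\Sigma_{11}+\Sigma_{12}G(I-\Sigma_{22}G)^{-1}\Sigma_{21}$$
*is a bijection from the contractive multipliers $\mathcal V\to\mathcal G$ onto the Cayley transforms of the extensions of $F$.*
2. *Suppose that $\mathcal E=\mathbb C$ and* (I) *holds, or that $\mathcal E$ is arbitrary and* (S) *holds. Then $\Sigma$ is inner, and the lossless extensions form a dense $G_\delta$ subset of the set of all extensions.*
3. *Let $\mathcal E=\mathbb C$. If* (I) *fails, the extension is unique. If* (I) *holds, there are infinitely many lossless extensions.*
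4. *If $g$ is lossless, then $\operatorname{Re}g$ dominates no nonzero bounded positive free pluriharmonic function, and $\sum V_jV_j^*=I$ in the minimal representation* (1).

**Theorem B.** *Let $b$ be a non-extreme point of the closed unit ball of the multiplier algebra of the Drury–Arveson space $H^2_n$. Then $b$ is the restriction to $\mathbb B_n$ of a scalar inner multiplier of $\mathcal F$. Moreover, the polynomials are dense in the space $\mathcal H(b)$ with reproducing kernel $(1-b(\lambda)\overline{b(\mu)})/(1-\langle\lambda,\mu\rangle)$.*

The density question was posed by Jury [J] and is recorded as open in [JM3, §3].

**Theorem C.**

1. *There is a Toeplitz operator $T$ on $\mathcal F$ with*
$$\tfrac16(I-L_1)^*(I-L_1)\le T\le\tfrac56I$$
*that is not of the form $C^*C$ for any scalar or vector-valued multiplier $C$.*
2. *On the set of matrix tuples in the open row ball satisfying $X_2^2=0$, there is an interpolation problem with scalar coefficients that has infinitely many contractive solutions and no inner solution.*

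The new results are A(2), the lossless assertion in A(3), and Theorems B and C. Parts A(1) and A(4) and the uniqueness criterion are of known type, and are proved here in the form needed. The main difficulty is the case where (I) holds and (S) fails. I do not know whether (I) suffices in A(2) when $1<\dim\mathcal E<\infty$.

Section 3 follows the standard Arov–Grossman approach to commutant lifting. The key step, Proposition 4, replaces Szegő's theorem by invariance under reversal of words. This invariance of symmetric Fock space is also used, for other purposes, in [AHMR].

## 2. Preliminaries

We use three standard facts [P1, P2, P4].

**(F1)** If $B$ is a multiplier, $V$ is a row contraction and $0\le r<1$, then $B(rV)=\sum_m\sum_{|w|=m}r^mB_w\otimes V^w$ converges in norm and $\|B(rV)\|\le\|B\|$. Also $B(rL)\to B$ strongly as $r\to1$. The Cesàro means of $B$ have norm at most $\|B\|$. Closed balls of multipliers are compact and metrizable in the weak operator topology, which on them is coefficientwise weak operator convergence.

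**(F2)** Let $\mathcal M\subset\mathcal F(\mathcal E)$ be a closed $R$-invariant subspace, and put $\mathcal W=\mathcal M\ominus\sum R_i\mathcal M$. Then $v\otimes Z^w\mapsto vZ^w$ defines an inner multiplier $\mathcal W\to\mathcal E$ with range $\mathcal M$.

**(F3)** A Toeplitz operator $T\ge cI$, with $c>0$, equals $D^*D$ for a multiplier $D$ that is invertible as an operator. This is the Wold decomposition of $R$ for the inner product $\langle T\cdot,\cdot\rangle$.

We also use three elementary observations.

* A Toeplitz operator $T\ge0$ defines a row isometry $V$ on $\overline{\operatorname{ran}}\,T^{1/2}$ by $V_iT^{1/2}=T^{1/2}R_i$.
* Every $\mathcal K$ admits an inner multiplier $\mathcal K\to\mathbb C$. In terms of an orthonormal basis, it is
$$(f_j)_j\mapsto\sum_jZ_1^jZ_2f_j. \tag{2}$$
* Among the words $Z^vZ_1^mZ_2$ with $|v|\le m$, none is a prefix of another. So for a vector-valued polynomial $p$ and $f\in\mathcal F$,
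$$\|pZ_1^mZ_2f\|=\|p\|\,\|f\|\qquad(m\ge\deg p). \tag{3}$$

### Reduction to contractive functions

Assume $K_F\succeq0$ and put $b=(I+F)^{-1}(F-I)$. Then $I-b(\lambda)$ is invertible, and
$$\frac{I-b(\lambda)b(\mu)^*}{1-\langle\lambda,\mu\rangle}=2(I+F(\lambda))^{-1}K_F(\lambda,\mu)(I+F(\mu)^*)^{-1}\succeq0. \tag{4}$$
A *solution* is a contractive multiplier $B$ with $B|_\Lambda=b$. Let $\mathcal S$ be the set of solutions.

By [P5, Theorem 1.5], the Cayley transform is a bijection from the free holomorphic functions with positive real part onto the contractive multipliers with $I-B(0)$ invertible. Every solution has this last property. Indeed, suppose $(I-B(0))a_k\to0$ for unit vectors $a_k$. For $\lambda\in\Lambda$, Harnack's inequality gives
$$\|(I-b(\lambda))a_k\|^2\le2\operatorname{Re}\langle(I-B(\lambda))a_k,a_k\rangle\to0,$$
which is impossible. The same argument applies to adjoints. So extensions correspond bijectively to solutions.

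Put $k_\lambda=\sum_w\overline{\lambda^w}Z^w$, and let $N$ be the closed span of the vectors $k_\lambda a$ with $\lambda\in\Lambda$ and $a\in\mathcal E$. Then $N^\perp$ consists of the series vanishing on $\Lambda$, and is $R$-invariant. By (4), the formula
$$\Gamma^*(k_\lambda a)=k_\lambda b(\lambda)^*a$$
defines a contraction $\Gamma:\mathcal F(\mathcal E)\to N$. Since $R_i^*k_\lambda=\bar\lambda_ik_\lambda$, we have $\Gamma R_i=P_NR_i\Gamma$. A contractive multiplier $B$ is a solution exactly when $P_NB=\Gamma$. Hence $\mathcal S$ is convex, compact and metrizable.

Define
$$q(f)=\|f\|^2-\|\Gamma f\|^2,$$
and let $P_0$ be the projection onto the constants. By (4), condition (I) says $\Gamma(I+2\varepsilon P_0)\Gamma^*\le I$, equivalently $\Gamma^*\Gamma\le(I+2\varepsilon P_0)^{-1}$. Condition (S) says $(1+2\varepsilon)\Gamma\Gamma^*\le I$. Thus, with $c$ denoting some positive constant,
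$$\text{(I)}\iff q(f)\ge c\|f(0)\|^2\ \text{ for all }f,\qquad \text{(S)}\iff q(f)\ge c\|f\|^2\ \text{ for all }f. \tag{5}$$
In particular (S) implies (I). All statements about solutions below hold for any $b$ for which the left side of (4) is positive, with (5) as the definition of (I) and (S).

### Linear systems

Consider a contraction
$$U=\begin{pmatrix}Q&J\\ C&D\end{pmatrix}:\mathcal X\oplus\mathcal I\to\mathcal X^n\oplus\mathcal J.$$
Given an initial state $x_\emptyset=x$ and an input series $u$, define states $x_w$ and an output series $y$ by
$$\big((x_{iw})_{i=1}^n,\;y_w\big)=U(x_w,u_w).$$
Then $y=\mathcal Ox+Su$, where
$$\mathcal O=C\Big(I-\sum Z_iQ_i\Big)^{-1},\qquad S=D+\mathcal O\sum Z_iJ_i.$$
Note that $\mathcal Ox=Cx+\sum R_i\mathcal OQ_ix$. Summing over words gives
$$\sum_{|w|<m}\|y_w\|^2+\sum_{|w|=m}\|x_w\|^2\le\|x\|^2+\sum_{|w|<m}\|u_w\|^2, \tag{6}$$
with equality if $U$ is isometric. So $(x,u)\mapsto y$ is contractive, and the *transfer function* $S$ is a contractive multiplier.

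## 3. All solutions

Let $\Theta:\mathcal W\to\mathcal E$ be the inner multiplier given by (F2) for $N^\perp$. Let $\mathcal D$ be the Hausdorff completion of $\mathcal F(\mathcal E)$ in the seminorm $q^{1/2}$, and write $[f]$ for the class of $f$. Put
$$\mathcal D_0=\overline{\{[f]:f(0)=0\}},\qquad\mathcal V=\mathcal D\ominus\mathcal D_0.$$

For $\mathbf f=(f_1,\dots,f_n)$, put $\nu(\mathbf f)=P_{N^\perp}\sum R_i\Gamma f_i$. This vector is orthogonal to every $R_jN^\perp$, so it lies in $\mathcal W$. From $\Gamma R_i=P_NR_i\Gamma$ we get
$$q\Big(\sum R_if_i\Big)=\sum q(f_i)+\|\nu(\mathbf f)\|^2.$$
Hence there is an isometry
$$\omega:\mathcal D_0\to\mathcal D^n\oplus\mathcal W,\qquad\omega\Big[\sum R_if_i\Big]=\big(([f_i])_i,\nu(\mathbf f)\big).$$
Let $\mathcal G=(\operatorname{ran}\omega)^\perp$, and define the unitary
$$U:\mathcal D\oplus\mathcal G\to(\mathcal D^n\oplus\mathcal W)\oplus\mathcal V,\qquad U(x,\gamma)=(\omega P_{\mathcal D_0}x+\gamma,\;P_{\mathcal V}x).$$

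Regard $U$ as a system with state space $\mathcal D$ and output space $\mathcal W\oplus\mathcal V$. Write $\mathcal O=(\mathcal O_1,\mathcal O_2)$ and $S=(S_1,S_2)$ accordingly. Set
$$B_0f=\Gamma f+\Theta\mathcal O_1[f],\qquad Af=\mathcal O_2[f],\qquad\Sigma=\begin{pmatrix}B_0&\Theta S_1\\A&S_2\end{pmatrix}.$$

**Lemma 1.** *The operator $\Sigma$ is a contractive multiplier. Moreover, $S_2(0)=0$, $S_1(0)$ is injective, $A(0)$ has dense range in $\mathcal V$, and*
$$\|A(0)a\|^2=\inf\{q(f):f(0)=a\}. \tag{7}$$

*Proof.* The definition of $\omega$ gives
$$\mathcal O[R_if]=(P_{N^\perp}R_i\Gamma f,0)+R_i\mathcal O[f],$$
where the first term is a constant in $\mathcal W\oplus\mathcal V$. Together with $\Gamma R_i=P_NR_i\Gamma$, this shows that $B_0$ and $A$ commute with $R_i$. By (6), with initial state $[f]$ and input $u$,
$$\|\Sigma(f,u)\|^2=\|\Gamma f\|^2+\|\mathcal O[f]+Su\|^2=\|f\|^2+\|u\|^2-\lim_m\sum_{|w|=m}\|x_w\|^2. \tag{8}$$
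So $\Sigma$ is contractive.

Clearly $S_2(0)=0$ and $S_1(0)\gamma=P_{\mathcal W}\gamma$. If $(x,0)\in\mathcal G$, then $x$ is orthogonal to all tuples $([f_i])_i$, so $x=0$. Finally, $A(0)f(0)=P_{\mathcal V}[f]$. This gives the dense range and (7). ∎

**Proposition 2.** *The map $G\mapsto B_G$ is a bijection from the contractive multipliers $\mathcal V\to\mathcal G$ onto $\mathcal S$. The solutions $B_G$ with $G$ a polynomial and $\|G\|<1$ are dense in $\mathcal S$.*

*Proof.* Write $B_G=B_0+\Theta H_G$, where $H_G=S_1G(I-S_2G)^{-1}A$. Since $S_2(0)=0$, this is a well-defined formal series. Each of its coefficients depends norm-continuously on finitely many coefficients of $G$.

*Each $B_G$ is a solution.* If $\|G\|<1$, put $v=(I-S_2G)^{-1}Af$. Then $\Sigma(f,Gv)=(B_Gf,v)$, so $\|B_Gf\|\le\|f\|$. Also $P_NB_G=\Gamma$. Hence $B_G\in\mathcal S$ and $\|H_G\|\le2$. A general contractive $G$ is a coefficientwise norm limit of its Cesàro means multiplied by numbers $r<1$. So both conclusions hold for every contractive $G$. The same approximation gives the density statement once surjectivity is known.

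*Injectivity.* If $G\neq G'$, take a shortest word $w$ with $G_w\neq G'_w$. The $w$-coefficient of $H_G-H_{G'}$ is $S_1(0)(G_w-G'_w)A(0)$, which is nonzero by Lemma 1. As $\Theta$ is isometric, $B_G\neq B_{G'}$.

*Surjectivity.* Let $B\in\mathcal S$ and $\Delta=(I-B^*B)^{1/2}$. Then $q(f)=\|\Delta f\|^2+\|\Theta^*Bf\|^2$. We may therefore identify $[f]$ with $(\Delta f,\Theta^*Bf)$, and regard $\mathcal D$ as a subspace of
$$\mathcal X=\overline{\operatorname{ran}}\,\Delta\oplus\mathcal F(\mathcal W).$$
Let $V$ be the row isometry with $V_i\Delta=\Delta R_i$. Define a contraction $\Omega:\mathcal X\to\mathcal X^n\oplus\mathcal W$ by
$$\Omega(h,y)=\big((V_i^*h,R_i^*y)_i,\;y(0)\big).$$
The identity $\Theta^*B\sum R_if_i=\nu(\mathbf f)+\sum R_i\Theta^*Bf_i$ shows that $\Omega$ extends $\omega$.

A contraction that is isometric on a subspace maps its orthogonal complement into the orthogonal complement of its image. So, with $\mathcal X'=\mathcal X\ominus\mathcal D$, the map $\Omega$ restricts to a contraction
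$$\Omega':\mathcal X'\oplus\mathcal V\to(\mathcal X')^n\oplus\mathcal G.$$
Let $G$ be its transfer function.

Run the input-free system $\Omega$ from the state $[f]$. Its output is $y=\Theta^*Bf$. Write its states as $x_w+x'_w\in\mathcal D\oplus\mathcal X'$, and put $v_w=P_{\mathcal V}x_w$. For suitable $u_w\in\mathcal G$,
$$\Omega'(x'_w,v_w)=((x'_{iw})_i,u_w),\qquad U(x_w,u_w)=((x_{iw})_i,y_w,v_w).$$
Since $x'_\emptyset=0$, we obtain the formal identities
$$u=Gv,\qquad v=Af+S_2u,\qquad y=\mathcal O_1[f]+S_1u.$$
Thus $Bf=\Gamma f+\Theta y=B_Gf$. ∎

This proves Theorem A(1).

**Lemma 3.** *If* (I) *holds, then $A(0)$ is invertible and $\mathcal G\ne0$.*

*Proof.* Invertibility follows from (5) and Lemma 1. Hence each coefficient of $f$ is a bounded linear function of finitely many coefficients of $Af=\mathcal O_2[f]$. It is therefore bounded by a constant times $q(f)^{1/2}$. The same then holds for each coefficient of $\Gamma f=B_0f-\Theta\mathcal O_1[f]$.

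The space $N^\perp$ contains $(Z_1Z_2-Z_2Z_1)\mathcal E$. Choose a nonzero polynomial $p\in N^\perp$ of least degree. Then $P_{\mathcal W}p\ne0$. Otherwise $p=\sum R_ip_i$, with polynomials $p_i\in N^\perp$ of lower degree that are not all zero.

By the first paragraph, the functional
$$\mathbf f\mapsto\langle\nu(\mathbf f),p\rangle=\sum\langle\Gamma f_i,R_i^*p\rangle$$
is represented by some $x\in\mathcal D^n$. So $(-x,P_{\mathcal W}p)$ is a nonzero vector of $\mathcal G$. ∎

## 4. The coefficient matrix is inner

**Proposition 4.** *Under either hypothesis of Theorem A(2), $\Sigma$ is inner.*

*Proof.* Consider the positive Toeplitz operator $T=I-B_0^*B_0-A^*A$. By (8),
$$\langle Tf,f\rangle=\|[f]\|^2-\|\mathcal O[f]\|^2. \tag{9}$$
The definition of $U$ also gives
$$\mathcal Ov=(0,v)\qquad(v\in\mathcal V). \tag{10}$$

It suffices to prove $T=0$. Indeed, $\mathcal O$ is then isometric on $\mathcal D$. For a polynomial input $u$ of degree less than $d$, the limit in (8) equals
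$$\sum_{|w|=d}\big(\|x_w\|^2-\|\mathcal Ox_w\|^2\big)=0.$$
So $\Sigma$ is isometric on a dense set.

*Case 1: $\mathcal E=\mathbb C$ and* (I) *holds.* By Lemma 3, $\mathcal V=\mathbb Ce$ for a unit vector $e$. Identify $\mathcal V$ with $\mathbb C$ by $e\mapsto1$, so that $A$ is a scalar multiplier.

Let $\tau$ be the unitary on $\mathcal F$ that reverses words. Then $\tau L_i\tau=R_i$. Since the nodes are scalar, $\tau k_\lambda=k_\lambda$. Hence $\Gamma\tau=\Gamma$ and $q(\tau f)=q(f)$. It follows that
$$\|[f]-e\|^2=q(f)-2\operatorname{Re}\big(A(0)f(0)\big)+1$$
is unchanged when $f$ is replaced by $\tau f$.

Choose $f_k\in\mathcal F$ with $[f_k]\to e$. Then also $[\tau f_k]\to e$. By (9) and (10),
$$T^{1/2}f_k\to0\qquad\text{and}\qquad A\tau f_k\to1\quad\text{in }\mathcal F.$$

Let $V$ be the row isometry with $V_iT^{1/2}=T^{1/2}R_i$. Then $T^{1/2}A(rR)=A(rV)T^{1/2}$, and $\|A(rV)\|\le1$ by (F1). Since $A(rR)=\tau A(rL)\tau\to\tau A\tau$ strongly, we obtain
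$$\|T^{1/2}\tau A\tau f\|\le\|T^{1/2}f\|\qquad(f\in\mathcal F).$$
Take $f=f_k$ and let $k\to\infty$. This gives $T^{1/2}1=0$. The kernel of $T^{1/2}$ is closed and $R$-invariant, so $T=0$.

*Case 2:* (S) *holds.* Now $\mathcal D$ is $\mathcal F(\mathcal E)$ with an equivalent norm, and $\mathcal V\subset\ker T$ by (9) and (10). The state operators $Q_i$ of $U$ satisfy $f=P_{\mathcal V}f+\sum(Q_if)Z_i$. Iterating gives
$$f-\sum_{|w|=m}(Q^wf)Z^w=\sum_{|w|<m}(P_{\mathcal V}Q^wf)Z^w\in\ker T.$$
By (5) and (6), the subtracted sum has squared norm at most $q(f)/c$. It is supported on words of length at least $m$, so it tends weakly to $0$. Hence $f\in\ker T$. ∎

## 5. Inner solutions are generic

Throughout Lemmas 5–7, assume one of the hypotheses of Theorem A(2). We show that a dense set of solutions can be perturbed, in arbitrarily high degree, to be almost isometric on a given vector.

**Lemma 5.** *Let $G$ be a polynomial with $\|G\|<1$. There is an inner multiplier*
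$$\Psi=\begin{pmatrix}B_G&t\\C&s\end{pmatrix}:\mathcal E\oplus\mathbb C\to\mathcal E\oplus\mathbb C$$
*with $t\ne0$ and $\operatorname{ran}t\subset N^\perp$.*

*Proof.* Let $G$ have degree at most $d$. By (F3), write $I-G^*G=D^*D$ with $D:\mathcal V\to\mathcal K$ invertible. Adjoints of multipliers do not raise the degree of a polynomial. So $Dv=(D^{-1})^*(v-G^*Gv)$ has degree at most $d$ for $v\in\mathcal V$. Thus $\Phi=\binom GD$ is an inner polynomial of degree at most $d$.

By Lemma 3 we can choose $0\ne\gamma\in\mathcal G$. Put $h=(\gamma Z_1^d,0)$ and $p=(I-\Phi\Phi^*)h$. Since $\Phi^*$ removes at most $d$ letters from the left, $\Phi^*(hZ^w)=(\Phi^*h)Z^w$ for every $w$. Hence $pZ^w\perp\operatorname{ran}\Phi$ for every $w$. The first component of the polynomial $p$ is $(I-GG^*)\gamma Z_1^d$, which is nonzero.

Put $(\xi_1,\xi_2)=pZ_1^mZ_2/\|p\|$ with $m\ge\deg p$. By (3), the multiplier
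$$\Xi=\begin{pmatrix}G&\xi_1\\D&\xi_2\end{pmatrix}$$
is inner, and $\xi_1\ne0$.

For $f\in\mathcal F(\mathcal E)$ and $\phi\in\mathcal F$, the equations
$$u=Gv+\xi_1\phi,\qquad v=Af+S_2u$$
have a unique solution, because $\|G\|<1$. Define
$$\Psi(f,\phi)=(B_0f+\Theta S_1u,\;Dv+\xi_2\phi).$$
Adding the norm identities for the isometries $\Sigma$ and $\Xi$ shows that $\Psi$ is inner. Its upper left entry is $B_G$. Its upper right entry is $t=\Theta S_1(I-GS_2)^{-1}\xi_1$. This is nonzero, since injectivity of $S_1(0)$ implies that of $S_1$. Finally, compose the second row with the inner multiplier (2) to replace $\mathcal K$ by $\mathbb C$. ∎

**Lemma 6.** *Let $s$ be a scalar contractive multiplier, $\sigma=\|s1\|$, and $\theta_m=Z_1^mZ_2$. For $h\in\mathcal F$ and $k\ge0$,*
$$\lim_{m\to\infty}\|(s\theta_m)^kh\|=\sigma^k\|h\|.$$

*Proof.* Write $\|p\|_1=\sum|p_w|$. Call a sequence $(h_m)$ in $\mathcal F$ *tame* if, for every $\eta>0$, there are polynomials $p_m$ with
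$$\sup_m\|h_m-p_m\|\le\eta\qquad\text{and}\qquad M:=\sup_m\|p_m\|_1<\infty.$$
Constant sequences are tame.

Given a tame sequence and such $\eta,p_m,M$, choose a polynomial $s_0$ with $M\|s1-s_0\|\le\eta$. Right multiplication by $\theta_mp_m$ has norm at most $M$. Therefore
$$\|s\theta_mh_m-s_0\theta_mp_m\|\le2\eta,\qquad\|s_0\theta_mp_m\|_1\le\|s_0\|_1M.$$
So $(s\theta_mh_m)$ is tame. For large $m$, (3) gives $\|s_0\theta_mp_m\|=\|s_0\|\|p_m\|$, which is within $2\eta$ of $\sigma\|h_m\|$. As $\eta$ is arbitrary, $\|s\theta_mh_m\|-\sigma\|h_m\|\to0$. Induction on $k$ finishes the proof. ∎

**Lemma 7.** *For a unit vector $a\in\mathcal E$ and $\varepsilon>0$, the set $\{B\in\mathcal S:\|Ba\|^2>1-\varepsilon\}$ is open and dense in $\mathcal S$.*

*Proof.* It is open by weak lower semicontinuity of the norm. By Proposition 2, it suffices to approximate a solution $B=B_G$ as in Lemma 5.

Since $\|s1\|^2+\|t1\|^2=1$ and $t\ne0$, we have $\sigma=\|s1\|<1$. Choose $k$ with $\sigma^{2k}<\varepsilon$. By Lemma 6, for all large $m$ the word $\theta=\theta_m$ satisfies $\|(s\theta)^kCa\|^2<\varepsilon$.

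For $|\zeta|<1$, define
$$B^\zeta=B+\zeta\,t\theta(1-\zeta s\theta)^{-1}C.$$
With $\psi=(1-\zeta s\theta)^{-1}Cf$ we have $\Psi(f,\zeta\theta\psi)=(B^\zeta f,\psi)$. So $B^\zeta$ is contractive. It is a solution because $\operatorname{ran}t\subset N^\perp$, and it agrees with $B$ in all degrees up to $m$.

Since $\Psi$ is inner, $\|t\theta h\|^2=\|h\|^2-\|s\theta h\|^2$ for all $h$. Parseval's identity and telescoping give
$$\begin{aligned}\lim_{r\to1}\int_0^{2\pi}\|B^{re^{i\varphi}}a\|^2\frac{d\varphi}{2\pi}&=\|Ba\|^2+\sum_{j\ge0}\|t\theta(s\theta)^jCa\|^2\\&\ge\|Ba\|^2+\|Ca\|^2-\|(s\theta)^kCa\|^2>1-\varepsilon.\end{aligned}$$
So $\|B^\zeta a\|^2>1-\varepsilon$ for some $\zeta$. Letting $m\to\infty$ proves density. ∎

**Proof of Theorem A(2) and A(3).** Let $(a_j)$ be an orthonormal basis of $\mathcal E$. For a contractive multiplier $B$, the space $\ker(I-B^*B)$ is closed and $R$-invariant. Hence $B$ is inner exactly when $\|Ba_j\|=1$ for all $j$. Lemma 7, Baire's theorem and Proposition 4 now give A(2).

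Let $\mathcal E=\mathbb C$. If (I) fails, then $A(0)=0$ by (5) and (7). So $\mathcal V=0$ and the solution is unique. If (I) holds, then $\mathcal V$ and $\mathcal G$ are nonzero, so $\mathcal S$ is a convex set with more than one point. Every dense subset of $\mathcal S$ is then infinite. ∎

A unique solution need not be inner. Take $\Lambda=\mathbb D\times\{0\}$ and $b=\varphi(z_1)$, where $\varphi$ is a non-inner extreme point of the ball of $H^\infty$. Condition (I) fails by the classical Szegő theorem, and the only solution is $\varphi(Z_1)$.

**Proof of Theorem A(4).** Let $B$ be the Cayley transform of $g$, and put $f^{(r)}=(I-B(rL))f$. Since $g(I-B)=I+B$ and $B$ is inner,
$$\langle\operatorname{Re}g(rL)f^{(r)},f^{(r)}\rangle=\|f\|^2-\|B(rL)f\|^2\to0\qquad(r\to1). \tag{11}$$

Let $h$ be a bounded free pluriharmonic function with $0\le h\le\operatorname{Re}g$. The operators $h(rL)$ are uniformly bounded and their matrix entries converge. So they have a weak limit $H\ge0$, and (11) gives $H^{1/2}(I-B)=0$. The range of $I-B$ is dense: $B^*f=f$ implies $Bf=f$, and then $f=0$ because $I-B(0)$ is invertible. So $H=0$, and hence $h=0$.

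Now suppose that a unit vector $\eta$ lies in $\bigcap\ker V_j^*$. For $X=rL$ in (1), we have $M(\eta\otimes1)=0$ and $I-MM^*\ge I\otimes P_0$. The identity
$$\operatorname{Re}\big[(I+M)(I-M)^{-1}\big]=(I-M)^{-1}(I-MM^*)(I-M^*)^{-1}$$
therefore gives $\langle\operatorname{Re}g(rL)f,f\rangle\ge|\langle Wf(0),\eta\rangle|^2$. By (11), $\eta$ is orthogonal to $W(I-B(0))\mathcal E=W\mathcal E$. It is then orthogonal to every $V^wW\mathcal E$, contradicting minimality. ∎

## 6. Proof of Theorem B

Take $\Lambda=\mathbb B_n$. Write $b=(b_1+b_2)/2$ with distinct contractive multipliers $b_1,b_2$ of $H^2_n$, and choose solutions $B_1,B_2$ for them. Then $B=(B_1+B_2)/2$ is a solution for $b$. Put $C=(B_1-B_2)/2$, and let $w$ be a shortest word with $C_w\neq0$. By the parallelogram law,
$$q(f)\ge\|f\|^2-\|Bf\|^2\ge\|Cf\|^2\ge|C_w|^2|f(0)|^2.$$
So (I) holds, and Section 5 gives an inner solution.

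For the density statement, note that $\Phi=\binom{B_0}{A}$ is inner by Proposition 4, and $A(0)\ne0$. Form the formal series $H=B_0A^{-1}$ and put
$$\mathcal M=\{(h,k)\in\mathcal F\oplus\mathcal F:h=Hk\}.$$
Comparing coefficients, $\mathcal M$ is the orthogonal complement of the vectors
$$v_w=\Big(Z^w,\;-\sum_{w'w''=w}\overline{H_{w'}}\,Z^{w''}\Big).$$
It is $R$-invariant and contains $\operatorname{ran}\Phi$. We claim that $\mathcal M=\operatorname{ran}\Phi$.

If $(h,k)\in\mathcal M$ and $k(0)=0$, then $h(0)=0$ and $(R_i^*h,R_i^*k)\in\mathcal M$. So $\sum R_i\mathcal M$ has codimension one in $\mathcal M$. By (F2), $\mathcal M$ is the range of an inner column $\binom{B'}{A'}$ with scalar entries. Consequently
$$B_0=B'\theta,\qquad A=A'\theta$$
for a scalar inner multiplier $\theta$.

Values at scalar points commute, so $\theta B'$ is also a solution. Hence
$$q(f)\ge\|f\|^2-\|\theta B'f\|^2=\|A'f\|^2\ge|A'(0)|^2|f(0)|^2.$$
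By (7), $|A'(0)|\le|A(0)|=|A'(0)||\theta(0)|$. As $A(0)\neq0$, this forces $|\theta(0)|=1$. So $\theta$ is constant, which proves the claim.

Thus the $v_w$ span a dense subspace of $\mathcal K=(\operatorname{ran}\Phi)^\perp$. Since $P_{\mathcal K}=I-\Phi\Phi^*$,
$$\langle P_{\mathcal K}(k_\mu,0),(k_\lambda,0)\rangle=\langle(I-B_0B_0^*)k_\mu,k_\lambda\rangle=\frac{1-b(\lambda)\overline{b(\mu)}}{1-\langle\lambda,\mu\rangle}.$$
Therefore $(h,k)\mapsto h|_{\mathbb B_n}$ is a coisometry from $\mathcal K$ onto $\mathcal H(b)$. It sends $v_w$ to the monomial $\lambda\mapsto\lambda^w$. So the polynomials lie in $\mathcal H(b)$ and are dense there. ∎

## 7. Proof of Theorem C

### Part 1

For $j\ge1$, put
$$m_j=2^{j^2},\qquad\varphi_j(z)=\frac{1-z^{m_j}}2,\qquad\alpha_j=e^{i\pi/m_j}.$$
Then $\|\varphi_j\|_\infty=1$ and $|1-\alpha_k|\le\pi2^{-k^2}$. Moreover,
$$\varphi_k(\alpha_k)=1,\qquad\varphi_j(\alpha_k)=0\ \ (j>k),\qquad|\varphi_j(\alpha_k)|\le\pi4^{-k}\ \ (j<k).$$

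For the unit vectors $h=l^{-1/2}\sum_{0\le s<l}\bar\alpha_k^sz^s$ in $H^2(\mathbb D)$, Fejér's theorem gives $\|\varphi h\|_2\to|\varphi(\alpha_k)|$ as $l\to\infty$, for each polynomial $\varphi$. By dominated convergence in $j$, we can therefore choose polynomials $h_k$ of norm one in $H^2$ such that
$$\varepsilon_k:=2^k\|(1-z)h_k\|_2+\|(\varphi_k-1)h_k\|_2+\sum_{j\ne k}2^{k-j}\|\varphi_jh_k\|_2\le\pi2^{k-k^2}+\pi2^{-k}+\frac1k.$$
In particular $\varepsilon_k\to0$.

For every one-variable polynomial $\varphi$, the isometry (2) gives
$$\|\varphi(Z_1)Z_2f\|=\|\varphi\|_2\|f\|. \tag{12}$$
So $\vartheta_k=h_k(Z_1)Z_2$ is inner. Let $\mathcal H$ be the Hilbert space inductive limit of
$$\mathcal F\xrightarrow{\vartheta_1}\mathcal F\xrightarrow{\vartheta_2}\mathcal F\xrightarrow{\vartheta_3}\cdots.$$
It comes with isometries $J_k:\mathcal F\to\mathcal H$, $k\ge0$, satisfying $J_{k-1}=J_k\vartheta_k$. The $\vartheta_k$ commute with the $R_i$, so $V_iJ_k=J_kR_i$ defines a row isometry on $\mathcal H$. Set
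$$Y=\sum_{j\ge1}2^{-j}J_j\varphi_j(L_1),\qquad T=\tfrac16\big((I-L_1)^*(I-L_1)+Y^*Y\big).$$
Since $\|Y\|\le1$ and $YR_i=V_iY$, the operator $T$ is Toeplitz and satisfies the stated bounds.

Put $u_k=\vartheta_k\cdots\vartheta_11$ and $f_k=2^ku_k$. Then $J_ku_k=J_01$, so
$$Yf_k-J_01=J_k(\varphi_k(L_1)-I)u_k+\sum_{j\ne k}2^{k-j}J_j\varphi_j(L_1)u_k.$$
By (12), $\|\varphi(L_1)u_k\|=\|\varphi h_k\|_2$. Hence
$$\|(I-L_1)f_k\|+\|Yf_k-J_01\|\le\varepsilon_k.$$
The sequence $(f_k)$ therefore has the following property:

**(∗)** Each $f_k$ is supported on words of length at least $k$, the sequence $(T^{1/2}f_k)$ is Cauchy, and $\|T^{1/2}f_k\|^2\to1/6$.

Suppose $T=C^*C$ for a multiplier $C$. Then $(Cf_k)$ is Cauchy, and $Cf_k$ is supported on words of length at least $k$. So $Cf_k\to0$, contradicting (∗). ∎

### Part 2

Take $T$ and $f_k$ from Part 1 in two variables. By (F3) and (2), $I-T=\beta^*\beta$ for a scalar multiplier $\beta$. The column with entries $\beta$ and $(1-Z_1)/\sqrt6$ is contractive.

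For a two-variable series $f$, write $\hat f=f(Z_1,Z_2Z_1)$. This substitution is multiplicative, preserves the Fock norm and does not shorten words. No word occurring in $\hat f$ contains $Z_2^2$.

Left multiplications by $Z_1$, $Z_2Z_1$ and $Z_2^2$ are isometries with orthogonal ranges. By (F1), the column with entries $\hat\beta$ and $(1-Z_1)/\sqrt6$ is again contractive. Hence
$$B^\zeta=Z_1\hat\beta+\frac{\zeta}{\sqrt6}Z_2^2(1-Z_1),\qquad|\zeta|\le1,$$
are distinct contractive multipliers. They all agree on the set $\mathfrak V$ of matrix tuples in the open row ball with $X_2^2=0$. Take their common restriction as the data.

Suppose that $B$ is an inner solution, and put $C=B-Z_1\hat\beta$. Let $X$ be the compression of $L/2$ to the $L^*$-invariant span of the words of length at most $m$ that do not contain $Z_2^2$. Then $X\in\mathfrak V$, so
$$0=C(X)1=\sum2^{-|w|}C_wZ^w,$$
where the sum is over those words. As $m$ is arbitrary, every word occurring in $C$ contains $Z_2^2$.

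The same holds for $C\hat f$, which is therefore orthogonal to $Z_1\hat\beta\hat f=\widehat{Z_1\beta f}$. Since $B$ is isometric,
$$\|C\hat f\|^2=\|f\|^2-\|\beta f\|^2=\|T^{1/2}f\|^2.$$
So $(C\hat f_k)$ is Cauchy, and $C\hat f_k$ is supported on words of length at least $k$. It must tend to $0$, again contradicting (∗). ∎
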